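# Short overlaps in rich words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dvořáková, Klouda and Pelantová proved that the asymptotic critical exponents of recurrent rich words over $d\ge2$ letters have infimum 2. We show that this infimum is attained, with a power-saving error term: there is a uniformly recurrent binary rich word in which every factor of period $p$ has length at most $2p+p^{1/2+o(1)}$. We also prove exponential upper and lower bounds on the distance from 2 of the ordinary repetition threshold of $d$-ary rich words. The upper bound disproves the conjectured formula for this threshold for all $d\ge1750$.

## 1. Introduction

A finite word $w$ is *rich* if it has $|w|$ distinct nonempty palindromic factors. An infinite word is rich if all its factors are. The *critical exponent* $E(\mathbf u)$ is the supremum of $|F|/p$ over all factors $F$ of $\mathbf u$ and all periods $p$ of $F$. The *asymptotic critical exponent* $E^*(\mathbf u)$ is the limit, as $n\to\infty$, of the same supremum restricted to $p\ge n$. The *repetition threshold* $\mathrm{RT}(\mathcal C_d)$ is the infimum of $E(\mathbf u)$ over the class $\mathcal C_d$ of infinite rich words over a $d$-letter alphabet.

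### Previous results

Pelantová and Starosta [10] showed that every recurrent rich word contains infinitely many overlaps, and so has $E^*\ge2$. Dvořáková, Klouda and Pelantová [5] proved that the infimum of $E^*$ over recurrent rich $d$-ary words equals 2 for every $d\ge2$. They used binary images of rich morphic words $\mathbf u_D$ satisfying
$$E^*(\mathbf u_D)=1+\frac1{3-\Lambda}>2,\qquad \Lambda\in(2,3),\quad \Lambda^{D-1}(\Lambda-2)^2=1 .$$
These words approach the infimum but do not attain it.

The threshold $\mathrm{RT}(\mathcal C_d)$ is known in three cases:

- $d=2$, by Baranwal and Shallit [1] and Currie, Mol and Rampersad [3];
- $d=3$, by Currie, Mol and Peltomäki [2];
- $d=4$, by Dvořáková, Mol and Pelantová [6].

All three values agree with the following conjecture, which grew out of a question in [5].

**Conjecture** ([7], restated and strengthened in [6]). $\mathrm{RT}(\mathcal C_d)=E^*(\mathbf u_{2d-1})$ for all $d\ge2$.

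For large alphabets, the best upper bound is due to Dvořáková and Pelantová [7]: $\mathrm{RT}(\mathcal C_{n+2^n})\le E^*(\mathbf u_{2n+1})$ for $n\ge 3$. Together with [10], it gives $2\le\mathrm{RT}(\mathcal C_d)\le2+O(1/d)$.

### New results

**Theorem 1.** For every $d\ge2$ there is a uniformly recurrent rich word $\mathbf u$, using exactly $d$ letters, with the following property. For each $\delta>0$ there is a constant $C$ such that every factor $F$ of $\mathbf u$ with period $p$ satisfies
$$|F|\le 2p+Cp^{1/2+\delta}.$$
In particular, $E^*(\mathbf u)=2$.

**Theorem 2.** For every $d\ge2$,
$$2+2\,(3+2\sqrt2)^{-d}\ \le\ \mathrm{RT}(\mathcal C_d)\ \le\ 2+68^{(25-d)/6}.$$

The conjectured value exceeds $2+2^{-d}$, whereas $68^{1/6}>2.02$. This leads to the following consequence.

**Corollary 3.** $\mathrm{RT}(\mathcal C_d)<E^*(\mathbf u_{2d-1})$ for all $d\ge1750$. Thus the conjecture is false.

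Both constructions extend a finite rich word alternately at its two ends. Each extension uses up some palindromes that are absent from the word but nearly occur in it, which we call *mirrors*. It also creates new mirrors. For Theorem 1 we make the number of mirrors almost double in every round. For Theorem 2 we use six mirrors, recover six, and multiply the length by at least $68>2^6$. The number 68 comes from a rich square-free word listed by Vesti [11]. The lower bound adapts Vesti's proof that rich square-free words are finite. No computer verification is needed.

## 2. Preliminaries

We write $\overline w$ for the reversal of $w$. A *central factor* of a palindrome is obtained by deleting equally many letters from both ends. A *complete return* to $z$ is a factor with exactly two occurrences of $z$, one as a prefix and one as a suffix. We use three standard facts.

- **(R1)** A word is rich if and only if each nonempty prefix has a palindromic suffix that occurs only once in that prefix. In that case, the longest palindromic suffix has this property [4].
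- **(R2)** In a rich word, every complete return to a palindrome is a palindrome [9].
- **(R3)** For every infinite word $\mathbf w$ over a finite alphabet, there is a uniformly recurrent word all of whose factors are factors of $\mathbf w$ [8].

An *overlap* is a word $F$ with a period $p$ for which the *excess* $e=|F|-2p$ is positive.

**Lemma 4.** Let $F$ be an overlap with period $p$ and excess $e$. Any occurrence in $F$ of a word $\sigma$ with $|\sigma|\le e+1$ can be translated by $p$ or by $-p$ inside $F$. In particular, if $\sigma$ occurs exactly once in $F$, then $e\le|\sigma|-2$.

*Proof.* At least $2p-1$ letters of $F$ lie outside the occurrence, so at least $p$ of them lie on one side. ∎

## 3. The extension step

Words are written on intervals of $\mathbb Z$, and positions do not change when a word is extended. Every "right" notion and statement below has a symmetric "left" version.

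### Definitions

Let $X$ be a finite rich word. Call a word *old* if it or its reversal is a factor of $X$.

A *right block* of $X$ is a palindromic suffix $A$, together with a nonempty central factor $\tau_A$ of $A$ that occurs only once in $X$. We call $\tau_A$ its *tag*. In particular, $A$ occurs only once in $X$.

A *right mirror* of $X$ consists of an interval $I$ of positions of $X$, a palindrome $\sigma$ placed on $I$ (the *signature*), and a nonempty central factor $\tau$ of $\sigma$ (the *tag*), such that:

- **(M1)** $\sigma$ is not a factor of $X$, but it differs from $X[I]$ only in its first letter;
- **(M2)** no occurrence of $\tau$ in $X$ starts further right than the placed tag.

If $\tau=\sigma$, then (M2) is automatic. By (M1),
$$\text{a signature is not old, but all its proper factors are old.}\tag{1}$$
The mirror *fits* the right block $A$ if $|\sigma|\le|A|$ and the midpoint of $I$ is strictly to the left of the first position of $A$.

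A *pattern* is a rich square-free word $x_0x_1\cdots x_m$ with set of letters $\{0,\dots,s\}$ such that:

- **(P1)** $x_0=0$ and $x_1=1$, the letters $0$ and $s$ occur once each, and $s$ is the centre of a palindromic suffix $w_*$;
- **(P2)** whenever $2\le j\le m$ and $x_j\le i\le s$, there is a nonempty palindrome $w=x_h\cdots x_{j-1}$, with $h\ge1$ and $x_{h-1}\le i$, such that $x_0\cdots x_{j-1}$ has no factor $ywz$ with letters $y,z\le i$.

### The right step

Let $X=LA$, where $A$ is a right block, and fix a pattern. Take $s$ right mirrors that fit $A$, with distinct signatures $\sigma_1,\dots,\sigma_s$ and with tags $\tau_1,\dots,\tau_s$. Number them so that the first positions of their intervals satisfy $q_1\le\dots\le q_s$.

Let $v_i$ be the part of $X$ after the $i$-th interval, and put $R_i=\overline{v_i}\,\sigma_iv_i$. When the right ends of $R_i$ and $X$ are aligned, these words agree after position $q_i$ and differ at $q_i$. Since the mirror fits,
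$$R_i=Ag_iA$$
for a possibly empty palindrome $g_i$. By (M2) and symmetry, $\tau_i$ occurs only once in $R_i$.

Put $G_0=\overline L$ and $G_i=g_iA$. Let $c_i$ be the number of positions strictly between $q_i$ and the start of $A$, so that $c_1\ge\dots\ge c_s\ge0$. Reading backwards, we see that
$$G_i\text{ and }G_0\text{ first differ at letter number }c_i+1.\tag{2}$$
In $R_i=AG_i$, this letter of $G_i$ is the last letter of the central $\sigma_i$.

More generally, for $0\le y<z\le s$,
$$G_y\text{ and }G_z\text{ first differ at letter number }c_z+1.\tag{3}$$
This follows from (2) unless $y\ge1$ and $c_y=c_z$. In that case, agreement at this letter would make one of $\sigma_y,\sigma_z$ a proper suffix of the other, contrary to (1).

The result of the step is
$$X'=LA\,G_{x_1}G_{x_2}\cdots G_{x_m}.$$
For example, $X=\mathtt a^4\mathtt b^4$, $A=\mathtt b^4$, the signatures $\mathtt{baab},\mathtt{bab}$ and the pattern $012$ give $X'=\mathtt a^4\mathtt b^4\,\mathtt{aab}^4\,\mathtt{ab}^4$.

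For $w=x_h\cdots x_j$ with $1\le h\le j$, let $[w]=AG_{x_h}\cdots G_{x_j}$ be the corresponding factor of $X'$. It is preceded by $\overline{G_{x_{h-1}}}$, and it is a palindrome if $w$ is.

*Mark $j$*, for $1\le j\le m$, is the central occurrence of $\sigma_{x_j}$ in $[x_j]=R_{x_j}$. Its *type* is $x_j$. The marks are disjoint because $|\sigma_i|\le|A|$.

*Window $j$*, for $0\le j\le m$, is the interval strictly between the first letter of mark $j$ and the last letter of mark $j+1$. Here window $0$ starts at the start of $X'$, and window $m$ ends at its end. By (2), each window carries a word
$$\overline u\,A\,u',\qquad u,u'\text{ prefixes of }G_0,\quad |u'|\le c_1 .$$
In window $0$ we have $\overline uA=X$. In all other windows, $|u|\le c_1$.

Let $b$ be the last letter of $L$. The palindrome $bAb$ is not old, since $A$ occurs in $X$ only as a suffix.

**Lemma 5.**

(a) An occurrence of a word in $X'$ that contains no mark lies in a window $\overline uAu'$. It either contains the word $bAb$ around the displayed $A$, or lies in $\overline uA$ or $Au'$. In the latter case the word is old.

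(b) If $\sigma$ is the signature of any left or right mirror of $X$, then every occurrence of $\sigma$ in $X'$ is a mark.

*Proof.* (a) Let mark $j$ be the last mark that starts strictly before the occurrence, with $j=0$ if there is none. The occurrence does not contain mark $j+1$, so it lies in window $j$. The rest is immediate.

(b) By (a) and (1), the occurrence contains a mark or $bAb$. Neither is old, so by (1) the occurrence equals that mark or $bAb$. If $\sigma=bAb$, then the interior of the mirror's interval is an occurrence of $A$ in $X$ that is not a suffix. This is impossible. ∎

Thus the marks of type $i$ are exactly the occurrences of $\sigma_i$. If one occurrence of a word contains marks, every other occurrence contains consecutive marks of the same types at the same relative positions. In particular, every occurrence of $[w]$ comes from an occurrence of $w$ in the pattern. We call this *alignment*.

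**Lemma 6.** The word $X'$ is rich.

*Proof.* Let $Y$ be the prefix of $X'$ ending at the $n$-th letter of the $j$-th appended word $G_{x_j}$. By (R1), it suffices to find a palindromic suffix that occurs only once in $Y$.

Suppose first that $n>c_{x_j}$. Then $Y$ contains exactly the marks $1,\dots,j$. Let $w$ be the longest palindromic suffix of $x_0\cdots x_j$. It does not contain $0$. Trim $[w]$ equally at both ends so that it ends where $Y$ ends. The resulting palindrome still contains all the marks of $[w]$. By alignment and (R1) for the pattern, it occurs only once in $Y$.

Now suppose that $n\le c_{x_j}$, and let $u$ be the prefix of $G_0$ of length $n$. If $j=1$, take $\overline uAu$. An earlier occurrence of it would give a second occurrence of $A$ in $X$.

If $j\ge2$, let $i\ge x_j$ be the largest index with $c_i\ge n$. By (2), $G_y$ begins with $u$ for $y\le i$, and it has a mismatch with $u$ for $y>i$. Take $w$ from (P2). Then $\overline u[w]u$ is a palindromic suffix of $Y$. By alignment, an earlier occurrence would give a factor $ywz$ of $x_0\cdots x_{j-1}$ with $y,z\le i$, contrary to (P2). ∎

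**Lemma 7.** Let $F$ be an overlap in $X'$ that is not old, and let $e$ be its excess. Then one of the following holds:

(a) $|F|>|A|$ and $e\le\max(|\tau_A|,|\sigma_1|,\dots,|\sigma_s|)-2$;

(b) $|F|\ge|\sigma_i|$ and $e\le|\tau_i|-2$ for some $i$.

*Proof.* Fix an occurrence of $F$, and let $p$ be its period.

If $F$ contains no mark, it lies in a window $\overline uAu'$ and contains $bAb$. The tag $\tau_A$ occurs only once in the window, since another occurrence would lie in $\overline uA$ or in $Au'$. Lemma 4 gives (a).

If $F$ contains a mark of type $i$ and $|F|\le|A|$, then $F$ lies in the copy of $R_i=Ag_iA$ around that mark. So $\tau_i$ occurs exactly once in $F$, and Lemma 4 gives (b).

Finally, suppose that $F$ contains a mark, that $|F|>|A|$, and that (a) fails. By Lemmas 4 and 5, every mark in $F$ has a translate by $p$ or $-p$ in $F$, and this translate is a mark of the same type. Let mark $j$ be the first mark in $F$, starting at position $r$. Let $j,\dots,j+n-1$ be the marks in $F$ that start before $r+p$. None of them translates by $-p$ inside $F$, so all translate by $p$.

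The translate of mark $j$ is mark $j+n$. The $n$ translates are consecutive marks, since any further mark between them could be translated back. Hence $x_j\cdots x_{j+2n-1}$ is a square, a contradiction. ∎

**Lemma 8 (what survives).**

(a) A mirror of $X$ whose signature is not among the $\sigma_i$ remains a mirror of $X'$ in each of these cases: it is a left mirror; its tag is its whole signature; its tag starts at a position $\le q_1$.

(b) A left block of $X$ whose tag starts at a position $\le q_1$ remains a left block of $X'$.

(c) $[w_*]$ is a right block of $X'$, whose tag is the unique mark of type $s$.

*Proof.* Lemma 5(b) gives (c), and shows that (M1) persists in (a). It remains to consider tags that are factors of $X$.

An occurrence of such a tag that is not inside $X$ ends to the right of $X$. So it cannot violate the left version of (M2). Moreover, it contains neither a mark nor $bAb$. By Lemma 5(a), it lies in a word $\overline uA$ or $Au$, where $u$ is a prefix of $G_0$ with $|u|\le c_1$. The tag is a palindrome, so it then occurs in the suffix of $X$ of length $|A|+c_1$. This suffix starts at $q_1+1$. That is impossible for the tag of a right mirror or left block that starts at a position $\le q_1$. ∎

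**Lemma 9 (new mirrors).**

(a) $X'$ has a left mirror with tag $\tau_A$. Its interval is concentric with the original $A$ and runs from $q_1$ to the end of mark 1.

(b) Let $x_{h-1}\cdots x_j=ywz$, where $y\ne z$ are letters and $w$ is a palindrome centred at the first occurrence of a letter $i\ge1$. Suppose that, in the pattern, only $y$ and $z$ are adjacent to occurrences of $w$, and $ywy$ does not occur.

Let $I$ be the interval of $[w]$, extended by $c_{\max(y,z)}+1$ positions on each side. Then $I$ lies between $q_1$ and the end of mark $j$, inclusive, and it carries a left mirror of $X'$ with tag $\sigma_i$. If $i$ occurs only once in the pattern, then $I$ also carries a right mirror with tag $\sigma_i$.

(c) The signatures obtained from (a), and from (b) for different letters $i$, differ from one another and from the signatures of all mirrors of $X$.

*Proof.* (a) Let $u\alpha$ be the prefix of $G_0$ of length $c_1+1$, where $\alpha$ is a letter. The interval carries $\alpha\overline uAu\beta$ with $\beta\ne\alpha$. Take the signature $\rho=\alpha\overline uAu\alpha$.

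All factors of $\rho$ of length at most $|A|$ are old. So an occurrence of $\rho$ in $X'$ would contain no mark and would lie in a window. All windows except window $0$ are too short. An occurrence in window $0$, which carries $Xu$, would give a second $A$ in $X$. This proves (M1). Condition (M2) holds because $\tau_A$ occurs only once in $X$.

(b) The location of $I$ follows from (2) and $c_{\max(y,z)}\le c_z\le c_1$. By (3), $I$ carries $\alpha\overline u[w]u\beta$, where $u\alpha$ is a prefix of $G_y$, $u\beta$ is a prefix of $G_z$, and $\alpha\ne\beta$.

By alignment, an occurrence of $\alpha\overline u[w]u\alpha$ would give an occurrence of $w$ with two neighbours, neither equal to $z$. Both would then equal $y$, which is excluded. So this palindrome satisfies (M1). Its central factor $\sigma_i$ is the first mark of type $i$, which gives (M2).

If $i$ occurs once in the pattern, then $\sigma_i$ occurs once in $X'$. Hence $\beta\overline u[w]u\beta$ satisfies both conditions for a right mirror.

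(c) Each new signature contains $bAb$ or properly contains some $\sigma_i$. No signature of a mirror of $X$ does so, by (1) and the proof of Lemma 5(b). The signature in (a) contains no $\sigma_i$. Those in (b) have $\sigma_i$ as a central factor, and by (1) no $\sigma_i$ is a factor of another. The two signatures on the same interval have different first letters. ∎

## 4. Patterns

By (R1), if $w$ is rich and $c$ is a letter not in $w$, then $wc$ and $wc\overline w$ are rich. By reversal, so is $cw$. These operations also preserve square-freeness.

For $t,k\ge1$, let $Z_1$ be the letter $t+1$ and let $Z_{i+1}=Z_i\,(t+i+1)\,Z_i$. Put
$$Q(t,k)=0\,1\,2\cdots t\;Z_k .$$
Also put
$$P=0\,v\,6\,\overline v,\qquad v=123212343234543234321234323454345 .$$
The word $v$ has length 33. Up to renaming letters, it is the rich square-free word $w_{5,1}$ of [11, Section 2].

**Lemma 10.** The words $Q(t,k)$ and $P$ are patterns, with $w_*=Z_k$ and $w_*=v6\overline v$ respectively.

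*Proof.* Only (P2) needs proof. Fix $j\ge2$ and $i\ge x_j$.

*The word $Q(t,k)$.* If all of $x_0,\dots,x_{j-1}$ are at most $i$, take for $w$ the longest palindromic suffix of $x_0\cdots x_{j-1}$ and apply (R1).

Otherwise $t<i<t+k$. Write $Z_k=Zy_1Zy_2\cdots Z$, where $Z=Z_{i-t}$ and the letters $y_1,y_2,\dots$ exceed $i$. Position $j$ lies in a copy of $Z$ other than the first. By (R1), the longest palindromic suffix of $x_0\cdots x_j$ is not contained in that copy. So it equals $x_jwx_j$, where $w$ contains a letter greater than $i$. Every such letter is preceded and followed by $Z$, so every occurrence of $w$ extends to $x_jwx_j$. By (R1), the latter word does not occur in $x_0\cdots x_{j-1}$.

*The word $P$.* Adjacent letters of $P$ differ by exactly 1. If $x_{j-1}<i$, take the longest palindromic suffix of $x_0\cdots x_{j-1}$. The letter before it is at most $x_{j-1}+1\le i$, and (R1) applies.

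If $x_{j-1}\ge i$, then $x_j=x_{j-1}-1$. This letter has occurred earlier, because $P$ starts at $0$. So the longest palindromic suffix of $x_0\cdots x_j$ is $x_jwx_j$, where $w$ begins and ends with $x_{j-1}$. The only letter $\le i$ that can be adjacent to $w$ is $x_j$, and (R1) applies again. ∎

We next record the mirrors that these patterns produce.

**Mirrors from $Q(t,k)$.** Apply Lemma 9(b) with $(y,w,z)=(i-1,i,i+1)$ for $1\le i\le t$. A step then creates $t$ left mirrors and $t$ right mirrors.

**Mirrors from $P$.** Apply Lemma 9(b) at the first occurrences of $1,\dots,5$, with
$$(y,w,z)=(0,1,2),\ \ (1,2,3),\ \ (0,12321,2),\ \ (1,23432,3),\ \ (2,\ x_3\cdots x_{23},\ 4).$$
In each case $y$ and $z$ are the two possible neighbours of the first letter of $w$. We check that $ywy$ is absent. The letter $0$ occurs once, which settles the first and third cases. The letter $1$ occurs at positions $1,5,21,47,63,67$. No two of these are at distance 2 or 6, which settles the second and fourth cases. In the last case $w$ contains two letters $1$ at distance 16. So it occurs only at positions $3,\dots,23$ and $45,\dots,65$, each time with neighbours 2 and 4.

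Together with Lemma 9(a), a right step with $P$ therefore creates six left mirrors. Their midpoints lie in the new right block. Their intervals end no later than the end of mark 24, while the tag of the new block is mark 34. Hence:

**(★)** The six intervals lie strictly to the left of the tag of the new block, and the six signatures are no longer than the new block.

The new block contains 68 disjoint copies of the previous block.

## 5. Proof of Theorem 1

Put
$$k_r=3r+5+\Big\lfloor \frac{2^r}{(r+1)^2}\Big\rfloor,\qquad N_0=32,\qquad t_r=N_r-k_r,\qquad N_{r+1}=2t_r .$$
Since $\sum_{r\ge0}k_r2^{-r}<18$, we have $14\cdot2^r\le N_r\le32\cdot2^r$. Hence $1\le t_r\le2^{k_r}$. Also put
$$a_r=34\cdot2^{k_0+\dots+k_{r-1}},\qquad \ell_r=2\cdot8^ra_r .$$
Note that $4\ell_r\le a_{r+1}$.

We construct nested binary rich words $X_r$ with the following properties.

1. $|X_r|\le\ell_r$, and $X_r$ has a left block and a right block, both of length at least $a_r$.
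2. $X_r$ has $N_r$ right mirrors fitting the right block and $N_r$ left mirrors fitting the left block. All $2N_r$ signatures are distinct.
3. None of these right mirrors starts before the start of the left block's tag. None of these left mirrors ends after the end of the right block's tag.

Start with $X_0=\mathtt a^{34}\mathtt b^{34}$ and the blocks $\mathtt a^{34}$ and $\mathtt b^{34}$. For $1\le i\le32$, place the right mirror $\mathtt{ba}^i\mathtt b$ on $\mathtt a^{i+1}\mathtt b$, and the left mirror $\mathtt{ab}^i\mathtt a$ on $\mathtt{ab}^{i+1}$. Each block and each signature is its own tag.

In round $r$, perform a right step with $Q(t_r,k_r)$, using the $N_r$ right mirrors of $X_r$. By property 3 and Lemma 8, the left block and the left mirrors of $X_r$ survive. Use these mirrors in a left step with the same pattern, and call the result $X_{r+1}$. It is rich by Lemma 6.

All marks of the right step end to the right of $X_r$, while the mirrors used in the left step lie inside $X_r$. So, by Lemmas 8 and 9(c), the block and mirrors created by the right step survive the left step. The two steps together provide $2t_r=N_{r+1}$ mirrors of each kind, with distinct signatures.

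Every word $R_i$ in this round has length at most $2\ell_r$, and $m=t_r+2^{k_r}-1<2^{k_r+1}$. Thus
$$|X_{r+1}|\le(1+4m)\ell_r\le\ell_{r+1}.$$
Each new block contains $2^{k_r}$ disjoint copies of the previous one. This proves property 1.

A new signature has length $|R_i|+2c_{i+1}+2$, which lies between $a_r$ and $4\ell_r\le a_{r+1}$. Its midpoint is that of one of the marks $1,\dots,t_r$ of its step, so it lies between the two new blocks. This proves property 2.

By Lemma 9(b), an interval created by the right step does not start before $X_r$, and it ends no later than mark $t_r+1$. The symmetric statement holds for the left step. This gives property 3.

Now let $r\ge2$. The signatures used in round $r$ have lengths between $a_{r-1}$ and $4\ell_{r-1}$. Their tags, and the tags of the two blocks, are signatures used in round $r-1$. So these tags have length at most $4\ell_{r-2}$. By Lemma 7, an overlap that first appears, up to reversal, in round $r$ satisfies
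$$|F|\ge a_n\quad\text{and}\quad e\le4\ell_{n-1}\qquad\text{for }n=r\text{ or }n=r-1 .$$
Since $k_{r+1}/k_r\to2$, we have $\log(4\ell_{n-1})/\log a_n\to\frac12$. Fix $0<\delta<\frac12$. Then all but finitely many overlaps occurring in the words $X_r$ satisfy $e\le|F|^{1/2+\delta}$. For long $F$ this gives $|F|\le4p$, and hence $e\le4p^{1/2+\delta}$.

The words $X_r$ converge to a two-sided infinite word. Applying (R3) to its right half gives a uniformly recurrent binary rich word with the required bound. The bound forces both letters to occur.

To add a letter, replace $u_0u_1\cdots$ by $u_0\#u_1\#\cdots$, where $\#$ is new, as in [5]. This preserves uniform recurrence. It also preserves richness: the word $\#u_0\#\cdots\#u_{n-1}\#$ contains the palindrome $\#$ and two palindromes for each nonempty palindrome in $u_0\cdots u_{n-1}$. An overlap in the new word has an even period $2p$. If its excess is $e$, deleting the letters $\#$ leaves a factor with period $p$ and length at least $2p+(e-1)/2$. So the bound is preserved, with a larger constant.

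The bound gives $E^*(\mathbf u)\le2$, and [10] gives equality. ∎

## 6. The upper bound in Theorem 2

Fix $k\ge1$ and put $\varepsilon=68^{1-2k}$. We construct an infinite rich word on $12k+6$ letters in which every overlap satisfies $e\le\varepsilon|F|$.

### Construction

Start with two distinct letters at positions 0 and 1. They are the left and right blocks, and each is its own tag. Round $n=1,2,\dots$ consists of a right step followed by a left step, both with the pattern $P$.

We describe the right steps. The left steps are chosen symmetrically, with their own new letters. Call the six right mirrors created by the left step of round $n$ *batch $n$*.

- **Rounds $1,\dots,k$.** Use six new letters. A new letter, placed just before the right block, is a fitting right mirror and is its own tag.
- **An auxiliary round after round $k$.** Use the pattern $Q(1,1)=012$ with two new letters $y,z$, and discard the mirrors created. The right block $A$, which starts at position 1, is extended to $AyAzA$. The new block is $AzA$.
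- **Rounds $k+1,\dots,2k$.** After the auxiliary round, no two adjacent letters are equal, and the original copy of $A$ lies outside the right block. Choose $6k$ distinct letters of $A$. For each chosen letter $a$, place $aa$ with its second letter on an occurrence of $a$ in that copy. This is a fitting right mirror with tag $aa$. Use six of these mirrors in each round.
- **Rounds $n>2k$.** Use batch $n-2k$.

The number of letters used is $2+2(6k+2)=12k+6$.

### The steps are legitimate

*Distinct signatures.* Signatures in batches have length at least 3. Together with Lemma 9(c), this shows that all mirrors in use or waiting for use at a given time have distinct signatures.

*Survival.* By Lemma 8 and symmetry, it suffices to check the following at each right step: the tags of the left block and of all batches still waiting start at positions $\le q_1$.

Up to round $2k$, including the auxiliary round, these tags start at positions $\le0$, while $q_1\ge0$.

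Suppose that batch $n$ is being used, and let $T$ be the tag of the left block created in round $n$. By the left version of (★), $T$ lies to the left of $q_1$. Each tag in question is either $T$ or a mark of a later left step. Such a mark starts to the left of the word being extended, and hence to the left of $T$.

*Fit.* A right step does not change the prefix on which the following left step depends. So the two blocks have equal length after every round. Let $b_n$ be this length at the start of round $n$. Then $b_{n+1}\ge68b_n$. By (★), every signature $\sigma$ of batch $n$ satisfies
$$|\sigma|\le b_{n+1}\le\varepsilon\, b_{n+2k}.$$
Its midpoint is at a position $\le0$. So it fits the right block when it is used.

Thus all steps are defined, and all the words obtained are rich by Lemma 6.

### Overlaps

The signatures outside the batches have length at most 2. Hence every signature $\sigma$ used with a block $A$ satisfies
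$$|\sigma|-2\le\varepsilon|A|.\tag{4}$$
The tag of a block is either an initial letter or a signature used with a shorter block. So every block $A$ satisfies
$$|\tau_A|-2\le\varepsilon|A|.\tag{5}$$
A mirror created in a step with block $A$ has a signature containing $A$. Its tag is $\tau_A$ or a signature used in that step. The other mirrors have tags of length at most 2. By (4) and (5), every mirror we use therefore satisfies
$$|\tau|-2\le\varepsilon|\sigma|.\tag{6}$$

By (4)–(6), both cases of Lemma 7 give $e\le\varepsilon|F|$. The initial word has no overlap, so this holds for all overlaps in the limit word. Its right half is a rich word with critical exponent at most
$$\frac{2}{1-\varepsilon}\le2+3\varepsilon .$$

For $d\ge18$, take $k=\lfloor(d-6)/12\rfloor\ge(d-17)/12$. Then
$$\mathrm{RT}(\mathcal C_d)-2\le3\cdot68^{(23-d)/6}\le68^{(25-d)/6}.$$
For $d<18$, the bound follows from $\mathrm{RT}(\mathcal C_d)\le\mathrm{RT}(\mathcal C_2)=2+\sqrt2/2$ [1, 3]. ∎

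**Proof of Corollary 3.** We have $E^*(\mathbf u_{2d-1})=2+\frac{\Lambda-2}{3-\Lambda}$, where $\Lambda\in(2,3)$ and $\Lambda^{d-1}(\Lambda-2)=1$. Thus $\Lambda<2+2^{1-d}$, and so
$$\Lambda^{d-1}<2^{d-1}(1+2^{-d})^{d-1}<2^d.$$
It follows that $E^*(\mathbf u_{2d-1})-2>\Lambda-2>2^{-d}$. On the other hand, $\log_268>6.087$, and $6.087\,(d-25)\ge6d$ for $d\ge1750$. For these $d$, Theorem 2 gives $\mathrm{RT}(\mathcal C_d)-2\le2^{-d}$. ∎

## 7. The lower bound in Theorem 2

Let $y,z$ be palindromes, neither of which is a factor of the other. A *bridge from $z$ to $y$* is a word that begins with $z$, ends with $y$, and contains each of them exactly once. The next lemma is a variant of the Compatibility Lemma of [6].

**Lemma 11.** In a rich word, all bridges from $z$ to $y$, and the reversals of all bridges from $y$ to $z$, are equal.

*Proof.* List the occurrences of $y$ and $z$ from left to right. Bridges correspond to adjacent entries of different kinds. Two successive bridges form the beginning and the end of a complete return to $y$ or to $z$. By (R2), they are reversals of each other. ∎

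Call a palindrome of length 1 or 2 a *core*, and put $\lambda=1+\sqrt2$.

**Proposition 12.** If a rich word $w$ has no overlap and contains at most $n$ distinct cores, then $|w|+1\le\lambda^n$.

*Proof.* We use induction on $n$. The claim is trivial for the empty word, which covers $n=0$.

Let $u$ be the shortest prefix of $w$ that contains all cores of $w$. It ends with a core $z$ that occurs only once in $u$. In particular, $z$ is not a factor of another core of $w$. Applying the induction hypothesis to $u$ without its last letter gives $|u|\le\lambda^{n-1}$.

Let $S_1,\dots,S_k$ be the successive complete returns to $z$ in $w$. Let $T$ be the suffix of $w$ starting at the last occurrence of $z$, and let $T^-$ be $T$ without its first letter. Then
$$|w|+1\le|u|+\sum_{j=1}^k(|S_j|-|z|)+|T^-|+1.\tag{7}$$
The word $T^-$ does not contain $z$. So if $k=0$, then $|w|+1\le2\lambda^{n-1}$ and we are done. Assume $k\ge1$.

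Each $S_j$ is a palindrome. Its central core $y_j$ occurs only once in it. Otherwise the two complete returns to $y_j$ that meet at the centre would be equal, by symmetry and (R2), and would form an overlap. In particular, $y_j$ is not a factor of $z$.

The prefix $H_j$ of $S_j$ ending with $y_j$ is therefore a bridge from $z$ to $y_j$. The word $u$ ends with a bridge from $y_j$ to $z$. By Lemma 11, $H_j$ is a prefix of $\overline u$. Also, $S_j$ ends with $\overline{H_j}$.

We claim that, for each $j$:

(i) the prefix of $w$ ending with the first $z$ of $S_j$ ends with $\overline{H_j}$;

(ii) the suffix of $w$ starting with the last $z$ of $S_j$ does not start with $H_j$.

Statement (i) holds for $j=1$. Suppose that (i) holds and (ii) fails for some $j$. Let $C$ consist of $\overline{H_j}$ and $H_j$ glued along $z$. Then $w$ contains two copies of $C$ glued along $y_j$, which form an overlap. So (i) implies (ii). For $j<k$, statement (ii) shows that $H_{j+1}$ is a proper prefix of $H_j$, since both are prefixes of $\overline u$. This gives (i) for $j+1$ and proves the claim.

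Let $H_j^\circ$ be $H_j$ without its first and last letters, and let $n_j$ be its number of distinct cores. It contains neither $z$ nor $y_j$. For $j<k$, it contains both $H_{j+1}^\circ$ and $y_{j+1}$. Hence
$$n-2\ge n_1>\dots>n_k .$$
By induction,
$$|S_j|-|z|=2|H_j|-|y_j|-|z|\le2(|H_j^\circ|+1)\le2\lambda^{n_j}.$$

Next, every core $y$ of $T^-$ occurs in $H_k^\circ$. This is clear if $y$ is a proper factor of $z$. Otherwise $T$ begins with a bridge from $z$ to $y$. This bridge is a prefix of $\overline u$ by Lemma 11, and it is shorter than $H_k$ by (ii). So $y$ occurs in $H_k^\circ$. Therefore $|T^-|+1\le\lambda^{n_k}$.

Substituting in (7) and using $2/(\lambda-1)=\sqrt2$, we obtain
$$|w|+1\le\lambda^{n-1}+2\sum_{i=n_k}^{n-2}\lambda^i+\lambda^{n_k}
=\lambda^{n-1}+\sqrt2\,(\lambda^{n-1}-\lambda^{n_k})+\lambda^{n_k}\le\lambda^n .\qquad∎$$

There are only $2d$ cores over $d$ letters. So every rich $d$-ary word of length $\lfloor\lambda^{2d}\rfloor$ contains an overlap. Its period satisfies $p<\lambda^{2d}/2$, and its exponent is at least
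$$2+\frac1p>2+2(3+2\sqrt2)^{-d}.$$
This completes the proof of Theorem 2. ∎

## 8. Open questions

We have not determined the exponential rate at which $\mathrm{RT}(\mathcal C_d)$ tends to 2. Theorem 2 places the base between $68^{1/6}$ and $3+2\sqrt2$. The least $d$ for which the conjecture fails lies between 5 and 1750, and we have not optimised the upper value. We also do not know whether the exponent $1/2$ in Theorem 1 can be lowered.
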